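\documentclass[twocolumn]{revtex4}
\usepackage{amsmath}

\newcommand{\bra}{\left\langle}
\newcommand{\ket}{\right\rangle}
\newcommand{\vs}{v_{\rm s}}
\newcommand{\fp}{f^{\rm p}}
\newcommand{\mud}{\mu_{\rm d}}
\newcommand{\cW}{{\cal W}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\e}{{\rm e}}

\begin{document}

\title{Force fluctuations and nonlinear response far from equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a Brownian particle in a tilted periodic potential, Hayashi and
Sasa bounded the diffusion constant by the differential mobility,
$D\ge\gamma\mud^2T$. We prove that the right-hand side can be
multiplied by $(1+\max\{\theta,\theta^{-1}\})/2$, where
$\theta=1-\vs\vs''/\mud^2$ is read from the force-velocity curve
$\vs(f)$. The new bound becomes exact at low temperature in the running
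state of every potential, where the earlier bound can underestimate $D$
by an arbitrarily large factor. We also bound every higher cumulant of
the first-passage time by the second-order response of the preceding
cumulant, with optimal constants.
\end{abstract}

\maketitle

The response of a system carries information about its fluctuations.
In equilibrium, for example, the mobility of a colloidal particle fixes
its diffusion constant. Far from equilibrium, the response to a uniform
force gives only a lower bound \cite{HS,DS}. An equality can be
recovered from the responses to forces localized at every point in
space \cite{Chun}, but these are hard to measure. The quantity usually
available is the force-velocity curve, and the bound of
Refs.~\cite{HS,DS} uses only its slope. We ask how much of the missing
fluctuation can be detected from its curvature.

We address this question for the model of Hayashi and Sasa \cite{HS},
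\begin{equation}
\gamma\dot x=f-U'(x)+\xi(t).
\label{model}
\end{equation}
The potential $U$ is smooth and has period $\ell$, the force $f$ and the
friction constant $\gamma$ are uniform, and the Gaussian noise obeys
$\bra\xi(t)\xi(t')\ket=2\gamma T\delta(t-t')$, with $k_{\rm B}=1$.
At long times, the displacement has mean $\vs t$ and variance $2Dt$.
We write $\mud=d\vs/df$ and $\vs''=d^2\vs/df^2$.

Hayashi and Sasa averaged the force $-U'$ over a long time $\delta t$
and split it into a term proportional to the averaged velocity and a
remainder $B$. They required that $\delta B=B-\bra B\ket$ be
uncorrelated with the averaged noise at order $1/\delta t$. This
condition gives the effective friction constant $\mud^{-1}$, the
effective driving force
\begin{equation}
F\equiv f+\fp=\vs/\mud,\qquad \fp\equiv\bra B\ket,
\end{equation}
and the noise intensity of the remainder,
\begin{equation}
\Sigma\equiv\lim_{\delta t\to\infty}
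\frac{\delta t\bra(\delta B)^2\ket}{\gamma T}
=\frac{2D}{\gamma\mud^2T}-2 .
\label{Sigma}
\end{equation}
Their inequality,
\begin{equation}
D\ge\gamma\mud^2T,
\label{HS}
\end{equation}
is the statement $\Sigma\ge0$. To improve it, we introduce the slope of
the effective driving force,
\begin{equation}
\theta\equiv\frac{dF}{df}=1+\frac{d\fp}{df}
=1-\frac{\vs\vs''}{\mud^2}.
\label{theta}
\end{equation}

Our main claim is that, for all $U$, $f$ and $T>0$, we have $\theta>0$
and
\begin{equation}
D\ge\gamma\mud^2T\;\frac{1+\max\{\theta,\theta^{-1}\}}{2}.
\label{main}
\end{equation}
Equivalently, $1+\Sigma\ge\max\{\theta,\theta^{-1}\}$. Because
$\theta^{-1}-1\ge1-\theta$, a simpler consequence is
\begin{equation}
D\ge\gamma T\left(\mud^2+\tfrac12|\vs\vs''|\right),
\label{simple}
\end{equation}
or $\Sigma\ge|d\fp/df|$. Thus the non-dissipative force $B$ obeys a
fluctuation-response inequality of its own. We first prove
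(\ref{main}) and then discuss three topics: its optimality and its
relation to earlier bounds, an extension to higher derivatives of
$\vs$, and an extension to cumulants of all orders.

\paragraph*{Preliminary consideration:}

At $f=0$ we have $\vs=0$ and $\theta=1$, so that (\ref{main}) reduces to
(\ref{HS}). The case $f<0$ follows from $f>0$ by reflection. We
therefore take $f>0$. In the derivations we set $\gamma=T=1$, by
rescaling energy and time.

We define $V(x)=U(x)-fx$ and $\phi=-V'$, and denote the average of a
periodic function $g$ over one period by $[g]$. The functions
\begin{equation}
\begin{split}
a(y)&=\int_{-\infty}^{y}dy'\,\e^{V(y)-V(y')},\\
b(x)&=\int_{x}^{\infty}dx'\,\e^{V(x')-V(x)}
\end{split}
\label{ab}
\end{equation}
are positive and periodic, and they satisfy
\begin{equation}
a'=1-\phi a,\qquad b'=\phi b-1.
\label{ode}
\end{equation}
For functions with $g(x+\ell,y+\ell)=g(x,y)$, we also define
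\begin{equation}
\cW(g)=\frac1\ell\int_0^\ell dy\int_y^\infty dx\,
\e^{V(x)-V(y)}g(x,y).
\end{equation}
When an integrand is invariant under a common shift of all variables by
$\ell$, the integral does not depend on which variable is restricted to
one period. We use this fact repeatedly. In particular, it gives
$[a]=[b]=\cW(1)$.

Let us recall how $\vs$ and $D$ are obtained. By (\ref{ode}), the
current $\phi b-b'$ is constant, and hence the stationary density is
$p=b/(\ell[b])$. It\^o's formula and (\ref{ode}) yield
\begin{equation}
\int_{x(0)}^{x(t)}dy\,a(y)=t+\int_0^t dt'\,a(x(t'))\xi(t').
\end{equation}
The left-hand side differs from $[a](x(t)-x(0))$ by a bounded quantity.
In the steady state, the last term has mean zero and variance
$2t[a^2b]/[b]$. This gives the formulas of Stratonovich \cite{Str} and
Reimann et al.\ \cite{Rei},
\begin{equation}
\vs=\frac1{[a]},\qquad D=\vs^3[a^2b]=\vs^3[ab^2].
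\label{vD}
\end{equation}
The last equality, which is also known \cite{Rei,SA}, holds because
$(ab)'=b-a$, so that $ab(b-a)$ is the derivative of a periodic function.

Next, we put $z=x-y$ and consider the moments
\begin{equation}
M_k\equiv\cW(z^k)=\int_0^\infty dz\,z^k\e^{-fz}C(z),
\label{Mk}
\end{equation}
where $C(z)=\ell^{-1}\int_0^\ell dy\,\e^{U(y+z)-U(y)}$. Since $C$ is
bounded and independent of $f$, we have $M_k=(-d/df)^k\vs^{-1}$. It
follows that
\begin{equation}
\mud=\frac{M_1}{M_0^2},\quad F=\frac{M_0}{M_1},\quad
\theta=\frac{M_0M_2}{M_1^2}-1.
\label{resp}
\end{equation}

\paragraph*{Proof:}

The idea is to write both $1+\Sigma-\theta$ and $1+\Sigma-\theta^{-1}$
as variances. We regard $\E(g)\equiv\cW(g)/M_0$ as an expectation value
over pairs $x>y$, with variance $\Var$ and covariance $\Cov$, and we
introduce three random variables,
\begin{equation}
\alpha=Fa(y),\qquad \beta=Fb(x),\qquad \zeta=F(x-y).
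\end{equation}
From (\ref{resp}), we find
\begin{equation}
\E(\zeta)=1,\qquad \Var(\zeta)=\theta.
\label{e1}
\end{equation}
This proves $\theta>0$.

Integrating over $x$ gives $\cW(a(y)^2)=[a^2b]$, and integrating over
$y$ gives $\cW(b(x)^2)=[ab^2]$. With (\ref{vD}) and (\ref{Sigma}), we
obtain
\begin{equation}
\E(\alpha^2)=\E(\beta^2)=\frac{D}{\mud^2}=1+\frac\Sigma2 .
\label{e2}
\end{equation}

The mixed moments are determined by the response alone. Indeed,
(\ref{ab}) implies
\begin{equation}
\e^{V(x)-V(y)}a(y)=\int_{-\infty}^y dy'\,\e^{V(x)-V(y')}.
\end{equation}
We multiply this by $(x-y)^k$ and integrate first over $y\in(y',x)$,
which produces the factor $(x-y')^{k+1}/(k+1)$. Hence
$\cW(a(y)z^k)=M_{k+1}/(k+1)$. For $b(x)$, we integrate first over
$x\in(y,x')$ and find the same value. Therefore, for $k=0,1,2,\dots$,
\begin{equation}
\E(\alpha\zeta^k)=\E(\beta\zeta^k)=\frac{\E(\zeta^{k+1})}{k+1}.
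\label{e3}
\end{equation}
In particular, $\E(\alpha)=\E(\beta)=1$. Similarly, $\cW(a(y)b(x))$ is
the integral of $\e^{V(x')-V(y')}$ over $y'<y<x<x'$. The two inner
variables contribute $(x'-y')^2/2$, and thus
\begin{equation}
\E(\alpha\beta)=\frac{\E(\zeta^2)}2=\frac{1+\theta}2 .
\label{e4}
\end{equation}

Equations (\ref{e2}) and (\ref{e4}) give the first identity,
\begin{equation}
1+\Sigma-\theta=\Var(\alpha-\beta).
\label{id1}
\end{equation}
Together with (\ref{e3}), they also give
\begin{equation}
\begin{split}
\Var(\alpha+\beta)&=\Sigma+\theta-1,\\
\Cov(\alpha+\beta,\zeta)&=\theta-1.
\end{split}
\label{sum}
\end{equation}
Combining (\ref{sum}) with (\ref{e1}), we obtain the second identity,
\begin{equation}
1+\Sigma-\theta^{-1}
=\Var\left(\alpha+\beta-(1-\theta^{-1})\zeta\right).
\label{id2}
\end{equation}
The right-hand sides of (\ref{id1}) and (\ref{id2}) are non-negative,
which proves (\ref{main}).

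\paragraph*{Optimality:}

We now show that both branches of (\ref{main}) are attained in the
low-temperature limit. Here we restore $\gamma$ and $T$. Then $a$, $b$
and $M_k$ are computed with $V/T$ in place of $V$, and we have
$\gamma\vs=T/M_0$, $\gamma\mud=M_1/M_0^2$ and
$\gamma D/T=[a^2b]/M_0^3$. The expression for $\theta$ in (\ref{resp})
is unchanged.

First, consider any non-constant potential in the running state, where
$\phi=f-U'>0$ everywhere, and let $m_k=[\phi^{-k}]$. With $x=y+Tu$, the
weight in $\cW$ becomes
\begin{equation}
\exp\left(-\int_0^u du'\,\phi(y+Tu')\right).
\label{weight}
\end{equation}
It is bounded by $\e^{-u\min\phi}$ and tends to $\e^{-u\phi(y)}$ as
$T\to0$. Dominated convergence gives $M_k/T^{k+1}\to k!\,m_{k+1}$.
Likewise, $a/T$ and $b/T$ remain bounded and tend to $1/\phi$. Therefore,
\begin{equation}
\begin{aligned}
\gamma\vs&\to\frac1{m_1}, &
\gamma\mud&\to\frac{m_2}{m_1^2},\\
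\frac{\gamma D}{T}&\to\frac{m_3}{m_1^3}, &\quad
\frac{1+\theta}2&\to\frac{m_1m_3}{m_2^2}>1,
\end{aligned}
\label{lim}
\end{equation}
where the last inequality is the Schwarz inequality. We see that the
ratio of the two sides of (\ref{main}) tends to one. For
$U'=f_{\rm c}\sin(2\pi x/\ell)$, the limit of $\theta$ is
$1+f_{\rm c}^2/f^2$. The limiting equality is then the formula of
Likharev and Semenov \cite{LS} for the voltage noise of a Josephson
junction.

This calculation also shows that (\ref{main}) cannot be improved in the
region $\vs>0$, $\gamma\mud>1$, $\theta>1$. Given any such values of
$(\vs,\mud,\theta)$, we define $m_1$, $m_2$ and $m_3$ by reading the
three corresponding limits in (\ref{lim}) as equalities. Then
$m_2>m_1^2$ and $m_1m_3>m_2^2$. A distribution on two points $r_1,r_2$
can have any mean, any positive variance and any third moment, so we
choose one with moments $m_1,m_2,m_3$. It satisfies
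\begin{equation}
r_1r_2=\frac{m_1m_3-m_2^2}{m_2-m_1^2}>0,
\end{equation}
and both points are positive because $m_1>0$. We let $1/\phi$ be a
smooth positive approximation to a periodic step function with this
distribution, and set $f=[\phi]$ and $U'=f-\phi$. By (\ref{weight}),
stretching the profile $\phi$ by a factor $\lambda$ has the same effect
on $\vs$, $\mud$, $\theta$ and $D/T$ as replacing $T$ by $T/\lambda$.
Thus, at fixed $\gamma$ and $T$, there is a sequence of systems in which
$(\vs,\mud,\theta)$ tends to the prescribed values and $D$ tends to the
right-hand side of (\ref{main}). No lower bound that is continuous in
$(\vs,\mud,\theta)$ and valid for all systems (\ref{model}) can exceed
(\ref{main}) at any point of this region.

For the second branch, suppose that $\phi$ vanishes on one interval of
length $w$ in each period, $0<w<\ell$, and is positive elsewhere. A
rounded sawtooth potential at its critical tilt is an example. As
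$T\to0$, the weight $\e^{(V(x)-V(y))/T}$ decreases to zero unless $x$
and $y$ lie in the same flat interval, where it equals one. By dominated
convergence,
\begin{equation}
\begin{split}
\ell M_k&\to\frac{w^{k+2}}{(k+1)(k+2)},\\
\ell[a^2b]&\to\int_0^w dy\,y^2(w-y)=\frac{w^4}{12}.
\end{split}
\end{equation}
Hence $\theta\to1/2$ and $D/(\gamma\mud^2T)\to3/2$, which is again
equality in (\ref{main}). We do not claim optimality at other values of
$\theta<1$.

In related work, Dechant and Sasa \cite{DS} derived (\ref{HS}) from an
information inequality and extended it to interacting and periodically
driven systems. For the model (\ref{model}), their bound remains
(\ref{HS}). More recently, Chun et al.\ \cite{Chun} compared three bounds
for this model that follow from uniform perturbations. These are
(\ref{HS}), the thermodynamic uncertainty relation $D\ge T\vs/f$
\cite{TUR}, and $D\ge\gamma T(\partial_T\vs)^2/I$, where
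$I=\int_0^\ell dx\,p'^2/p$.

None of the three becomes exact in the limit (\ref{lim}). The first
captures the fraction $2/(1+\theta)$ of $D$, which can be arbitrarily
small by the construction above. The second captures
$m_1^2/(fm_3)$, which is smaller still, because $1/f<m_1$ and
$m_1^2<m_2$. For the third, differentiating (\ref{weight}) gives
$\partial_T\vs^{-1}\to-\gamma[\phi'/\phi^3]=0$. Meanwhile
$I\ge(\max p-\min p)^2$ stays away from zero, since $p$ becomes
proportional to $1/\phi$. The fraction captured thus tends to zero. Near
$f=0$, in contrast, the uncertainty relation approaches the Einstein
relation and is stronger than (\ref{main}).

Inequalities involving nonlinear response were obtained by Zheng and Lu
\cite{ZL}. They bound the squared $n$th-order response of an observable
by its variance times the variance of a conjugate variable. For the
force $f$ in (\ref{model}), the latter variance is $n!(t/2\gamma T)^n$,
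whereas the squared response of the displacement grows as $t^2$. For
$n\ge2$, this choice therefore gives no constraint on $D$ as
$t\to\infty$.

\paragraph*{Higher derivatives:}

At an inflection point of $\vs(f)$, we have $\theta=1$, and (\ref{main})
coincides with (\ref{HS}). Higher derivatives give an improvement there
as well. The moments
\begin{equation}
\nu_k\equiv\E(\zeta^k)=F^k\vs\left(-\frac{d}{df}\right)^k\frac1{\vs}
\end{equation}
are all determined by the force-velocity curve. Applying the Schwarz
inequality to $\Cov(\alpha+\beta,\zeta^k)$ and using (\ref{e3}) and
(\ref{sum}), we obtain
\begin{equation}
\Sigma\ge1-\theta+\frac{4}{\nu_{2k}-\nu_k^2}
\left(\frac{\nu_{k+1}}{k+1}-\nu_k\right)^2
\label{high}
\end{equation}
for every $k\ge1$. The case $k=1$ is the second branch of (\ref{main}).

Suppose that $\theta=1$ and that the right-hand side of (\ref{high})
vanishes for every $k$. Then $\nu_k=k!$. These moments determine the
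exponential distribution, so (\ref{Mk}) and $C(0)=1$ imply
$C(z)=\e^{(f-F)z}$. Because $C$ is periodic, it must be identically one.
Jensen's inequality gives $C(z)\ge1$, with equality only if
$U(y+z)=U(y)$ for all $y$, and hence $U$ is constant. We conclude that
(\ref{main}) and (\ref{high}) together strictly improve (\ref{HS}) for
every non-constant potential, at every $f\ne0$ and every temperature.

\paragraph*{Higher cumulants:}

The first branch of (\ref{main}) can be written as
\begin{equation}
\frac{2D}{\vs^3}\ge\gamma T\frac{d^2}{df^2}\frac1{\vs}.
\label{fpt}
\end{equation}
Here $1/\vs$ and $2D/\vs^3$ are the mean and the variance of the
first-passage time per unit length \cite{Rei}. Our last result is that
(\ref{fpt}) is the first of an infinite sequence of inequalities, which
do not even require periodicity.

Let $U$ be any smooth potential on $[0,L]$, and let $f$ be arbitrary.
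The particle starts at a reflecting wall at $x=0$, and $c_n$ denotes the
$n$th cumulant of the time at which it first reaches $L$. We show that,
for all $n\ge1$,
\begin{align}
c_{n+1}&\ge\frac{\gamma T}{n}\frac{d^2c_n}{df^2},
\label{lad1}\\
c_{n+1}&\ge\frac{(\gamma T)^n}{n!}\frac{d^{2n}c_1}{df^{2n}}.
\label{lad2}
\end{align}

We again set $\gamma=T=1$ and use two known results. First, the passage
time is distributed as a sum of independent exponential variables whose
rates $\lambda_j$ are the eigenvalues of
$\psi\mapsto-\psi''-\phi\psi'$ with $\psi'(0)=\psi(L)=0$ \cite{Kent}.
Thus $c_n=(n-1)!\sum_j\lambda_j^{-n}$. Second, if $K$ is a
Hilbert-Schmidt operator and each $X_i$ is $K$ or $K^\dagger$, then
H\"older's inequality for trace ideals \cite{Simon} gives
\begin{equation}
|\Tr(X_1\cdots X_{2m})|\le\Tr(KK^\dagger)^m .
\label{holder}
\end{equation}

We choose $K$ to be the operator on $L^2(0,L)$ with kernel
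\begin{equation}
K(x,y)=\e^{(V(x)-V(y))/2}\quad(x>y),
\end{equation}
and $K(x,y)=0$ otherwise. The inverse of the above differential operator
maps a function $g$ to
$\int_x^Ldx'\,\e^{V(x')}\int_0^{x'}dy\,\e^{-V(y)}g(y)$. It therefore
equals $\e^{V/2}K^\dagger K\e^{-V/2}$, and we find
\begin{equation}
\begin{split}
\frac{c_n}{(n-1)!}&=\Tr(KK^\dagger)^n\\
&=\int\prod_{i=1}^n dx_i\,dy_i\,K(x_i,y_i)K(x_{i+1},y_i),
\end{split}
\label{trace}
\end{equation}
where $x_{n+1}=x_1$. The integrand depends on $f$ only through
$\e^{-fS}$, with
\begin{equation}
S=\sum_{i=1}^n(x_i-y_i)=\sum_{j=1}^n(x_{j+1}-y_j).
\end{equation}
Differentiating twice with respect to $f$ thus inserts
$S^2=\sum_{i,j}(x_i-y_i)(x_{j+1}-y_j)$.

In an operator power of $K$, the factors at the intermediate points
cancel. The kernel of $K^{m+1}$ is therefore
\begin{equation}
(K^{m+1})(x,y)=\frac{(x-y)^m}{m!}K(x,y).
\label{power}
\end{equation}
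Consequently, each of the $n^2$ terms of $S^2$ replaces one $K$ in
(\ref{trace}) by $K^2$ and one $K^\dagger$ by $(K^\dagger)^2$. Each
resulting trace has $2n+2$ factors, and (\ref{holder}) gives
\begin{equation}
\frac{d^2c_n}{df^2}\le(n-1)!\,n^2\Tr(KK^\dagger)^{n+1}=nc_{n+1}.
\end{equation}
This is (\ref{lad1}). In the same way, (\ref{power}) and (\ref{holder})
give
\begin{equation}
\frac{d^{2n}c_1}{df^{2n}}
=(n!)^2\Tr\left(K^{n+1}(K^\dagger)^{n+1}\right)\le n!\,c_{n+1},
\end{equation}
which is (\ref{lad2}).

We return to periodic $U$ and $f>0$, and let $L\to\infty$ through
multiples of $\ell$. The integrand of (\ref{trace}) is invariant under a
common shift by $\ell$ and is bounded by a constant times $\e^{-fS}$.
All $2n$ points lie within a distance $S$ of $x_1$, because the closed
path $x_1,y_1,x_2,\dots,y_n,x_1$ has length $2S$. Hence, by dominated
convergence, $\kappa_n\equiv\lim c_n/L$ exists. It equals $(n-1)!/\ell$
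times the integral in (\ref{trace}), taken with $x_1$ in one period and
the other variables on the whole line. The same argument applies with
any power of $S$ inserted, so (\ref{lad1}) and (\ref{lad2}) hold with
$\kappa_n$ in place of $c_n$. Direct integration gives $\kappa_1=[a]$
and $\kappa_2=2[a^2b]$, and thus the case $n=1$ is (\ref{fpt}).

All the constants are optimal. In the running state, we restore $\gamma$
and $T$ and rescale the positions relative to $x_1$ by $T$, as in
(\ref{weight}). The integrand is then bounded by $\e^{-S\min\phi}$ and
tends to $\e^{-S\phi(x_1)}$, which is the integrand for a uniform force.
For $\phi=1$, Fourier transformation gives the trace per unit length as
\begin{equation}
\int\frac{dq}{2\pi}\left(q^2+\tfrac14\right)^{-n}=\binom{2n-2}{n-1}.
\end{equation}
Since there are $2n-1$ relative positions, scaling yields
\begin{equation}
\lim_{T\to0}\frac{\kappa_n}{\gamma^nT^{n-1}}
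=\frac{(2n-2)!}{(n-1)!}\,m_{2n-1}.
\label{weak}
\end{equation}
For the sinusoidal potential, the corresponding weak-noise statistics
were calculated by Golubev et al.\ \cite{Gol}. Inserting powers of $S$
shows that (\ref{weak}) may be differentiated with respect to $f$. Using
$dm_k/df=-km_{k+1}$, we find that the ratio of the two sides tends to one
in both (\ref{lad1}) and (\ref{lad2}), for every $n$ and every running
state.

The inequalities (\ref{lad2}) can also be summed. For
$0<s<f^2/(4\gamma T)$, let $h_0=2\sqrt{\gamma Ts}$. The semicircle
density $\sqrt{h_0^2-h^2}/(2\pi\gamma Ts)$ has even moments
$(2n)!(\gamma Ts)^n/(n!(n+1)!)$. By (\ref{Mk}), the Taylor series of
$1/\vs(f+h)$ converges uniformly for $|h|\le h_0<f$. Integrating it term
by term against this density and using (\ref{lad2}), we obtain
\begin{equation}
\sum_{n=1}^\infty\frac{\kappa_ns^n}{n!}\ge
\frac1{2\pi\gamma T}\int_{-h_0}^{h_0}dh\,
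\frac{\sqrt{h_0^2-h^2}}{\vs(f+h)},
\label{semi}
\end{equation}
where the left-hand side may be infinite. The force-velocity curve thus
bounds the cumulant generating function of the passage time.

\paragraph*{Conclusion:}

We have shown that the noise of the non-dissipative force in the
decomposition of Hayashi and Sasa is bounded below by the response of its
mean. The resulting inequality (\ref{main}) strengthens (\ref{HS}) using
one more derivative of the force-velocity curve. It becomes exact in
every running state as $T\to0$, and it extends to all cumulants through
(\ref{lad1}) and (\ref{lad2}).

Unlike (\ref{HS}), it does not hold for general time-dependent
potentials. For a traveling potential $U(x-ut)$, increasing $u$ at fixed
$f-\gamma u$ leaves $D$, $\mud$ and $\vs''$ unchanged while $\vs$ grows
without bound, so (\ref{simple}) eventually fails if $\vs''\ne0$. For the
model (\ref{model}), the optimal bound at general $\theta<1$ remains to
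be determined.

\end{document}
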